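# The Diffusion Limit of the $\Delta_{(i)}/GI/1$ Queue: When It Holds, and at What Rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the $\Delta_{(i)}/GI/1$ queue, $n$ customers draw their arrival times independently from a distribution $F$. Honnappa, Jain and Ward proved an $M_1$ diffusion limit for this queue when $F$ has compact support and a continuous density. We determine when this limit holds and how fast it is reached. For arbitrary $F$, it holds on the whole time axis if and only if $F$ has no atom at the end of an overloaded period. For $F$ of finite type, which includes piecewise analytic densities, we find the exact exponent of the $M_1$ distance between the laws of the scaled queue length and its limit. The exponent is determined by the orders of contact between the arrival density and the service rate. The distance has order $n^{-1/6}$ for a generic rush hour. It has order $n^{-1/2}\log n$ when all regime changes are transversal and some customers arrive during underload. For smooth densities in general, convergence can be arbitrarily slow.

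## 1 Introduction

A queue that serves a finite population has no steady state. Typically it builds up, drains, and may build up again before the last customer leaves. The $\Delta_{(i)}/GI/1$ queue is the basic model of this kind. The main theorem of Honnappa, Jain and Ward [8, Theorem 2] states that its centered and scaled queue length and idle time converge jointly in Skorokhod's $M_1$ topology. The limit is a directional derivative of the reflection map, applied to the sum of a Brownian bridge and a Brownian motion.

That theorem leaves two questions. The first concerns its range. The arrival distribution $F$ must have compact support and a continuous density, which excludes exponential and Gaussian arrival times as well as appointment slots. The second concerns its accuracy. The simulations in [8] show that large populations can be needed, but the theorem gives no rate.

In this paper we address both. Theorem 1 gives a necessary and sufficient condition on $F$ for the limit to hold. Theorem 2 gives upper and lower bounds on the $M_1$ distance between the laws of the queue length and its limit. The bounds always have the same exponent, and they agree up to constants except in one degenerate case, where they differ by a factor $\log n$.

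The main difficulty lies at the end of an overloaded period. The queue may empty slightly early, while the limit keeps fluctuating until the fluid queue empties. Driving both by the same noise therefore loses accuracy. We instead stretch the noise by an adapted time change, steered so that the two emptying times nearly coincide. The lower bounds concern the laws themselves, so no other coupling does better.

Section 2 describes the model. Section 3 proves the limit theorem, and Section 4 determines its rate. Section 5 gives examples, and Section 6 states what remains open. Three technical proofs are in the Appendix.

### 1.1 Related Literature

The directional derivative of the reflection map was introduced by Mandelbaum and Massey [13] for the $M_t/M_t/1$ queue and developed by Whitt [16]. Mandelbaum and Ramanan [14] proved that it exists pointwise at discontinuous paths, so the pointwise part of Lemma 1 below is not new. The limit of [8] was extended in [9] to several servers and other arrival processes, still with compact support.

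The local scales at a regime change go back to Newell [15] and, for this model, to Louchard [12]. Limits under critical loading are proved in [3, 7]. These scales explain where our exponents come from, but they do not bound the distance between laws on path space.

The closest quantitative result is due to Chakraborty and Honnappa [5]. Under an exponential moment, they approximate the unscaled queue length by a reflected Gaussian process with error $O(n^{1/4}\sqrt{\log n})$. That process depends on $n$, so the result does not by itself give a rate of convergence to the limit. As a preliminary step, we reduce the error to $O(\log n)$ for a slightly different Gaussian process. This step uses a variant of the modified queue of Borovkov [4] and Iglehart and Whitt [10], together with the strong approximations of [1, 2, 6, 11].

## 2 Preliminaries

**Notations.** We write $t^\pm=\max(\pm t,0)$ and $\|\cdot\|$ for the supremum norm. Positive constants $c,C$ do not depend on $n$, and $a\asymp b$ means $cb\le a\le Cb$. For a càdlàg $z$ on $\mathbb R$ with $z(-\infty)=0$, put
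$$\Psi(z)(t)=\sup_{s\le t}(-z(s)),\qquad \Phi(z)=z+\Psi(z).$$
These maps are Lipschitz for $\|\cdot\|$, with constants $1$ and $2$.

Paths take values in $\mathbb R$ or $\mathbb R^2$ and have one-sided limits everywhere, including at infinite endpoints. The value at each time lies on the segment between the one-sided limits. The *graph* of a path is the curve obtained by filling in its jumps with segments.

The distance $d$ between two curves is the infimum, over continuous order-preserving parametrizations, of the largest discrepancy in time or space. On graphs, $d$ is the (strong) $M_1$ metric [16]. It is at most the uniform distance. On a union of abutting intervals, it is at most the largest of the distances on the pieces. Matching points by height also gives the following fact.

**(D)** If a path on $[u,w]$ is within $\omega$ of a monotone function, then its graph is within $w-u+C\omega$ of the chord joining its endpoints. The same holds in $\mathbb R^2$ if the other coordinate is within $\omega$ of a constant.

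Laws are compared in the bounded Lipschitz metric
$$\beta(U,V)=\sup\{|\mathbb Eg(U)-\mathbb Eg(V)|:\ |g|\le1,\ g\text{ is 1-Lipschitz for }d\}.$$
Every coupling satisfies $\beta(U,V)\le2\,\mathbb E[1\wedge d(U,V)]$.

### 2.1 The Queueing Model

The $n$ arrival times are i.i.d. with an arbitrary distribution function $F$ on $\mathbb R$, and $A^n$ is their counting process. A single non-idling server opens at time $0$ and serves in order of arrival. The $i$th service takes time $\nu_i/n$. The $\nu_i$ are positive, i.i.d. and independent of the arrivals, with mean $1/\mu$ and variance $\sigma^2\in(0,\infty)$.

Let $S$ be the renewal counting process of $(\nu_i)$, let $B^n$ be the busy time, and let $I^n(t)=t^+-B^n(t)$. The queue length is $Q^n=A^n-S(nB^n)$. The fluid processes are
$$\bar X(t)=F(t)-\mu t^+,\qquad \bar Q=\Phi(\bar X),\qquad \bar B(t)=t^+-\Psi(\bar X)(t)/\mu ,$$
and the diffusion-scaled processes are
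$$\hat Q^n=(Q^n-n\bar Q)/\sqrt n,\qquad \tilde Y^n=\sqrt n\,(\mu I^n-\Psi(\bar X)).$$

Let $W^0$ be a Brownian bridge and $W$ an independent Brownian motion. Define
$$\hat X=W^0\circ F-\sigma\mu^{3/2}W\circ\bar B,\qquad \nabla_t=\{s\in[-\infty,t]:\bar X(s-)=-\Psi(\bar X)(t)\},$$
$$\tilde Y(t)=\sup_{s\in\nabla_t}(-\hat X(s-)),\qquad \hat Q=\hat X+\tilde Y .$$
For continuous $F$, this is the limit in [8].

From now on, outside definitions, theorem statements and examples, we rescale time so that $\mu=1$. We abbreviate
$$\lambda=\sqrt n,\qquad x=\bar X,\qquad q=\bar Q,\qquad m=\Psi(x).$$
Since $x$ has no downward jumps, $m$ is continuous. For a càdlàg path $y$ with $y(-\infty)=0$ that jumps only at atoms of $F$, put
$$Y_\lambda(y)=\Psi(\lambda x+y)-\lambda m,\qquad Y_\infty(y)(t)=\sup_{s\in\nabla_t}(-y(s-)).$$
Let $R_\lambda(y)=y+Y_\lambda(y)$ for $\lambda\le\infty$.

### 2.2 Basic Results

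Let $\hat X^n=(A^n-nF)/\sqrt n-(S(nB^n)-nB^n)/\sqrt n$. As in [8], Skorokhod's lemma gives
$$\tilde Y^n=\Psi(\lambda x+\hat X^n)-\lambda m,\qquad \hat Q^n=\hat X^n+\tilde Y^n .$$

Write $A^n$ as a uniform empirical counting process evaluated at $F$. By Donsker's theorems and the almost sure representation theorem, we may assume that the scaled empirical and renewal processes converge locally uniformly. Since $B^n\le\sum_{i\le n}\nu_i/n$, the norms $\|\hat X^n\|$ stay bounded. Hence $\|B^n-\bar B\|\le\|\hat X^n\|/\lambda\to0$, and therefore
$$\|\hat X^n-\hat X\|\to0,\qquad \|\tilde Y^n-Y_\lambda(\hat X)\|\to0\quad\text{a.s.}\tag{1}$$

For rates we need a quantitative version. Let $Z(t)=W^0(F(t))-\sigma W(t^+)$.

**Proposition 1.** *Fix $H>0$. Let $\varrho_n=\log n$ if $\nu_1$ has an exponential moment, and $\varrho_n=n^{1/p}$ if $\mathbb E\nu_1^p<\infty$ with $p>2$. For every $F$ and $n\ge2$ there is a coupling with*
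$$\mathbb E\sup_{t\le H}|\hat Q^n(t)-R_\lambda(Z)(t)|\le C\varrho_n/\sqrt n ,$$
*where $C$ does not depend on $F$.*

The proof is in the Appendix.

## 3 Diffusion Approximations

Call $t\in\mathbb R$ an *end of overloading* if $\bar Q(t-)=0$ and $\bar Q(s-)>0$ for all $s$ in some interval $(t-\eta,t)$.

**Theorem 1 (Diffusion Limit).** *Let $F$ be any distribution function. The finite-dimensional distributions of $(\hat Q^n,\tilde Y^n)$ converge to those of $(\hat Q,\tilde Y)$, and $\tilde Y^n\Rightarrow\tilde Y$ in the $M_1$ metric on $\mathbb R$. Moreover, the following are equivalent:*

1. *No atom of $F$ is an end of overloading.*
2. *$(\hat Q^n,\tilde Y^n)\Rightarrow(\hat Q,\tilde Y)$ in the strong $M_1$ metric on $\mathbb R$.*
3. *Some subsequence of $\hat Q^n$ converges weakly in the $M_1$ metric.*

The proof rests on a deterministic lemma, proved in the Appendix.

**Lemma 1.** *Let $y$ be as in Section 2.1, with a finite limit at $+\infty$. As $\lambda\to\infty$, $Y_\lambda(y)$ decreases pointwise to $Y_\infty(y)$, and it converges in the metric $d$. Under condition 1 of Theorem 1, the pair $(y,Y_\lambda(y))$ converges to $(y,Y_\infty(y))$ in the metric $d$.*

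*Proof of Theorem 1.* The first assertions and the implication $1\Rightarrow2$ follow from (1) and Lemma 1, since the linear map $(y,Y)\mapsto(y+Y,Y)$ is Lipschitz for $d$. Clearly $2\Rightarrow3$.

Suppose that an atom $t$ is an end of overloading. Then $t>0$ and $F(t-)>0$, so the atom has mass less than one. Thus $J=\hat X(t)-\hat X(t-)$ is a nondegenerate Gaussian variable.

On a left neighborhood of $t$, the set $\nabla_s$ is constant and $\bar B$ has slope one. So $\hat Q(t-)$ contains a nondegenerate increment of $W$ that is independent of its other terms and of $J$. Hence the event $E=\{\hat Q(t-)<-1,\ J<-1\}$ has positive probability. On $E$ we have $\hat Q(t)=J+\hat Q(t-)^+<-1$.

On the other hand, $\hat Q^n(t-)\ge-\lambda q(t-)=0$. Let $\mathcal C_\eta$ be the set of paths whose graph has three ordered points, at times in $[t-\eta,t+\eta]$, with the middle point at least $1$ above the other two. By pointwise convergence, on $E$ we have $\hat Q^n\in\mathcal C_\eta$ for all large $n$.

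A subsequential weak limit would therefore give probability at least $\mathbb P(E)$ to the closure of each $\mathcal C_\eta$. These closures decrease to the empty set as $\eta\downarrow0$, because paths have one-sided limits at $t$. This contradiction proves $3\Rightarrow1$. ∎

**Remarks.** 1. Condition 1 holds for every continuous $F$, whatever its support. In particular, the limit conjectured in [8] for exponential arrival times is valid.

2. Condition 1 fails for a perfectly balanced appointment system, in which $F$ is uniform on the points $0,\frac1{j\mu},\dots,\frac{j-1}{j\mu}$ with $j\ge2$.

## 4 Rate of Convergence

### 4.1 Regimes and Contacts

Fix a horizon $H>0$. In this section $d$ and $\beta$ refer to paths on $(-\infty,H]$.

**Definition 1 (Finite type).** Suppose that $F(0)<1$, that $F(H)>0$, and that $F$ has a bounded density $f$ on $(0,H]$. Put $t_0=0$ if $F(0)=0$, and $t_0=-\infty$ otherwise. We say that $F$ is of *finite type* if finitely many times in $(0,H)$ divide $(t_0,H)$ into open *periods*, each of one of the following kinds.

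- *Overloaded:* $\bar Q>0$ at all times $t\ge0$ in the period, $\bar Q=0$ at its finite endpoints, and $f$ is Lipschitz near its right endpoint.
- *Critical:* $\bar Q=0$ and $f=\mu$.
- *Underloaded:* $\bar Q=0$, and $\mu-f$ is bounded below by a positive constant on each compact subset.

A *contact* is a finite endpoint $t$ of a noncritical period, taken together with that period. We require each contact to have an *order* $k\in[0,\infty)$, in the following sense. As $s\to t$ within the period, $f(s)-\mu\asymp|s-t|^k$ if $t$ begins an overloaded period, and $\mu-f(s)\asymp|s-t|^k$ otherwise. Finally, the last period must be underloaded, with order $0$ at $H$.

Nothing further is assumed about $F$ before time $0$ or after time $H$. Piecewise analytic densities, with finitely many closed pieces, are of finite type whenever $0<F(H)$, $F(0)<1$ and the queue is strictly underloaded at $H$.

**Definition 2 (Exponent).** A contact of order $k$ has exponent
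$$\frac1{2k+1}\quad\text{if it begins an overloaded period that directly follows a critical one,}\qquad \frac1{4k+2}\quad\text{otherwise.}$$
Let $\alpha\in(0,1/2]$ be the smallest exponent over all contacts.

**Theorem 2 (Exact Rate).** *Let $F$ be of finite type, and let $\beta_n=\beta(\hat Q^n,\hat Q)$. The following hold as $n\to\infty$.*

1. *If $\alpha<1/2$ and $\mathbb E\nu_1^p<\infty$ for some $p>2/(1-2\alpha)$, then*
$$\beta_n\asymp n^{-\alpha}.$$
2. *If $\alpha=1/2$, $\nu_1$ has an exponential moment, and $F$ gives positive mass to some underloaded period, then*
$$\beta_n\asymp n^{-1/2}\log n .$$
3. *If $\alpha=1/2$, $\nu_1$ has an exponential moment, and $F$ gives no mass to underloaded periods, then $cn^{-1/2}\le\beta_n\le Cn^{-1/2}\log n$.*

The proof occupies the rest of this section. Put $\varepsilon_n=n^{-\alpha}$ if $\alpha<1/2$, and $\varepsilon_n=n^{-1/2}\log n$ otherwise. For a contact of order $k$, put
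$$\delta=n^{-1/(2k+1)},\qquad\text{so that}\quad \lambda\delta^{k+1}=\sqrt\delta .$$

### 4.2 A Brownian Model

We first check that $\hat Q$ has the law of $R_\infty(Z)$. Indeed, $R_\infty(y)(t)=\sup_{s\in\nabla_t}(y(t)-y(s-))$, and $\bar B'=1$ a.e. on $[s^+,t^+]$ whenever $s\in\nabla_t$. It therefore suffices to realize $W\circ\bar B$ as $\int_0^\cdot(\bar B')^{1/2}dW$.

Next we remove the bridge. Let $W_1$ be a Brownian motion independent of $W$, and put $M(t)=W_1(F(t))-\sigma W(t^+)$ for $t\le H$. This process has independent increments and variance $v(t)=F(t)+\sigma^2t^+$. The process $Z$ is $M$ conditioned on $W_1(1)=0$.

Let $h=dF/dv$, so that $h=1$ on $(-\infty,0]$ and $h=f/(f+\sigma^2)$ on $(0,H]$. Comparing covariances shows that, given $M$, the variable $W_1(1)$ is Gaussian with mean and variance
$$L=\int_{(-\infty,H]}h\,dM,\qquad \gamma=1-\int_{(-\infty,H]}h\,dF>0 .$$
By Bayes' formula, for every bounded measurable functional $G$,
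$$\mathbb EG(Z)=\mathbb E[\rho(L)G(M)],\qquad \rho(z)=\gamma^{-1/2}e^{-z^2/2\gamma}.\tag{2}$$

Until the end of Section 4.4 we use $v-v(0)$ as the time variable on $[0,H]$. This change is bi-Lipschitz, so it preserves the orders of contact and alters $d$ by a bounded factor. Now $M$ has standard Brownian increments on $[0,H]$. The function $h$ is bounded, constant on critical periods, and Lipschitz near the right end of each overloaded period.

Let $N=M+\lambda x$. If $R_\lambda(M)$ has value $y$ at time $a$, then for $t\ge a$,
$$R_\lambda(t)+\lambda q(t)=\max\Big\{y+\lambda q(a)+N(t)-N(a),\ \sup_{a\le s\le t}(N(t)-N(s))\Big\}.\tag{3}$$
Within an overloaded period this reads
$$R_\lambda(t)=y+M(t)-M(a)+\sup_{a\le s\le t}\big(-y-M(s)+M(a)-\lambda q(s)\big)^+ .\tag{4}$$

The limit $R_\infty(M)$ behaves as follows. On an overloaded period $(a,b)$ it has the increments of $M$, and $R_\infty(b)=R_\infty(b-)^+$. On a critical period it is $M$ reflected at zero. On an underloaded period it is zero.

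A *rise* of a path is an increase between two ordered points of its graph, and a *fall* is a decrease. Let $\Omega(I)$ be the largest rise of $N$ on an interval $I$.

**Lemma 2.** *Suppose that $-x'(s)\ge c|s-t|^k$ on an interval $I\subset[0,H]$ with endpoint $t$. If $k=0$, then $\mathbb E\Omega(I)\le Cn^{-1/2}\log n$. If $k>0$, then $\mathbb E\Omega(I)\le C\sqrt\delta$, and for $K\ge2$,*
$$\mathbb E\,\Omega\big(I\cap\{|s-t|\ge K\delta\}\big)\le C\sqrt\delta\,K^{-k}\log K .$$

*Proof.* The expected largest rise of a Brownian motion with drift $-\kappa$, over a time $\ell$, is at most $C\kappa^{-1}\log(2+\kappa^2\ell)$. To see this, scale to $\kappa=1$. The largest rise ending at a given integer time has an exponential tail, as does the oscillation over a unit interval, and a union bound applies. This settles $k=0$.

The largest rise is subadditive over consecutive intervals. On the block at distance between $2^jK\delta$ and $2^{j+1}K\delta$ from $t$, we may take $\kappa=c(2^jK)^k\delta^{-1/2}$. This block contributes at most $C\sqrt\delta\,(2^jK)^{-k}\log(2^jK)$, and we sum over $j\ge0$. The block within $2\delta$ of $t$ contributes at most $C\sqrt\delta$. ∎

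### 4.3 The Upper Bound

**Proposition 2.** $\beta(R_\lambda(Z),R_\infty(Z))\le C\varepsilon_n$.

Cut each overloaded period $(a,b)$ at a time $b'=b-\ell>a^+$. Choose $\ell$ so that $h$ is Lipschitz and $-q'(s)\asymp(b-s)^k$ on $[b',b]$. We call $[a,b']$ an *initial segment* and $[b',b]$ a *terminal segment*. Each remaining period is a single segment.

On a segment, write $R^y_\lambda$ and $R^y_\infty$ for the two processes started from the value $y$. By (3), $R_\lambda^y$ is 1-Lipschitz in $y$ for the supremum norm. The key step is the following lemma, proved in the Appendix.

**Lemma 3 (Steering the clock).** *On a terminal segment, for each $y\in\mathbb R$, there are a stopping time $\tau\in[b',b]$ and a Brownian motion $M'$ with the following properties. The increments of $M'$ are constructed from $y$, the increments of $M$ on $[b',\tau]$, and an independent auxiliary Brownian motion. Moreover,*
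$$\mathbb E\big[1\wedge d(R^y_\lambda(M),R^y_\infty(M'))\big]+\mathbb E(b-\tau)+\mathbb E\Big|\int_{b'}^bh\,dM'-\int_{b'}^\tau h\,dM\Big|\le C(1+|y|)\,\varepsilon_n .$$

*Proof of Proposition 2.* We construct a copy $M'$ of $M$ one segment at a time. Let $y$ be the value of $R_\infty(M')$ at the start of the current segment. On a terminal segment apply Lemma 3 with this $y$. On every other segment, give $M'$ the increments of $M$. Note that $\mathbb Ey^2\le C$.

Let $e=d(R^y_\lambda(M),R^y_\infty(M'))$ be the error on the segment. The metric $d$ matches endpoints, so the Lipschitz dependence on $y$ shows by induction that $d(R_\lambda(M),R_\infty(M'))$ is at most the sum of these errors. We claim that $\mathbb E(1\wedge e)\le C\varepsilon_n$ on each segment. On critical segments $e=0$, and terminal segments are covered by Lemma 3.

*Underloaded segment $[a,b]$.* By (3), $R_\lambda^y(t)$ is within $\Omega([a,b])$ of the nonincreasing function $\big(y+\inf_{[a,t]}N-N(a)\big)^+$. Let $k$ be the order at $a$, and let $K=y+2\|M\|$. Since $x(a)-x(t)\ge c(t-a)^{k+1}$, this function vanishes by time $a+C(K/\lambda)^{1/(k+1)}$, provided that this time is at most $b$. Whether or not it is,
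$$1\wedge e\le\Omega([a,b])+C(K/\lambda)^{1/(k+1)}.$$
Apply Lemma 2 to the two halves of $[a,b]$, and use $n^{-1/(2k+2)}\le\varepsilon_n$.

*Initial segment $[a,b']$.* Here $y\ge0$, and (4) gives $e\le(\Xi-y)^+$, where
$$\Xi=\sup_{a\le s\le b'}\big(M(a)-M(s)-\lambda q(s)\big).$$
If $a=-\infty$, then $q\ge c\operatorname{Var}M$ on the segment, so $\mathbb E\Xi\le C/\lambda$. Otherwise $q(s)\ge c(s-a)^{k+1}$, and Brownian scaling gives $\mathbb E\Xi^2\le C\delta$. Thus $\mathbb Ee\le C\sqrt\delta$.

If the previous period is critical, more is true. Then $y$ dominates a reflected Brownian motion at a fixed positive time, so $\mathbb P(y\le u)\le Cu$. Since $y$ is independent of $\Xi$, we get $\mathbb Ee\le C\,\mathbb E\Xi^2\le C\delta$. This proves the claim, and hence
$$\mathbb E\big[1\wedge d(R_\lambda(M),R_\infty(M'))\big]\le C\varepsilon_n.\tag{5}$$

It remains to restore the bridge. Let $L'=\int h\,dM'$, and let $\Theta$ be the sum of the integrals $\int_\tau^bh\,dM$ over the terminal segments. By Lemma 3,
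$$\mathbb E|L-L'-\Theta|\le C\varepsilon_n,\qquad \mathbb E\Theta^2\le C\varepsilon_n .$$
For any one terminal segment, $M'$ is a function of $M$ up to $\tau$, the increments of $M$ after $b$, and the auxiliary Brownian motions. Therefore $\mathbb E[\Theta\mid M']=0$. Since $\rho'$ and $\rho''$ are bounded, Taylor's formula gives
$$\big|\mathbb E[(\rho(L)-\rho(L'))\,G(M')]\big|\le C\varepsilon_n\qquad\text{whenever }|G|\le1 .$$
Take $G=g\circ R_\infty$ and combine this with (2) and (5). ∎

### 4.4 The Lower Bounds

**Proposition 3.** *If a contact has order $k>0$ and exponent $\alpha'$, then $\beta(R_\lambda(Z),R_\infty(Z))\ge cn^{-\alpha'}$ for large $n$.*

*Proof.* The first two cases use the following principle. Suppose that, for large $n$, a set $\mathcal E$ of paths satisfies
$$\mathbb P(R_\lambda(M)\in\mathcal E)\ge p_0,\qquad \mathbb P\big(d(R_\infty(M),\mathcal E)<\epsilon\big)\le p_1,\qquad\epsilon\asymp\sqrt\delta,$$
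where $p_0>0$ is fixed and the parameters of $\mathcal E$ can be chosen to make $p_1$ arbitrarily small. The density in (2) is bounded and strictly positive. So the same holds with $Z$ in place of $M$, with a different $p_0$. The test function $(\epsilon-d(\cdot,\mathcal E))^+$ then gives $\beta\ge c\sqrt\delta$.

**(i) Either end $t$ of an underloaded period.** Fix $t_*$ in the period such that $-x'(s)\asymp|s-t|^k$ between $t$ and $t_*$. For large $K$, let $I$ be the interval between $t_*$ and the point of the period at distance $K\delta$ from $t$. Let $I'\subset I$ be the part within $2K\delta$ of $t$. On $I'$ the drift of $N$ is at least $-\kappa$, where $\kappa=C_0K^k\delta^{-1/2}$. Put $\epsilon=(\log K)/(16\kappa)$.

By Lemma 2, with probability at least $3/4$ we have $\Omega(I)\le C_1\epsilon$, where $C_1$ does not depend on $K$.

Divide $I'$ into blocks of length $\epsilon/\kappa$. There are at least $cK^{2k+1}/\log K$ blocks. Over each, independently, $N$ increases by at least $3\epsilon$ with probability at least $\mathbb P(W(1)\ge\sqrt{\log K})\ge c/K$. So for large $K$, with probability at least $3/4$, there are $K^k$ successive rises of size at least $3\epsilon$.

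Reflection does not change the largest rise on any interval. Hence, with probability at least $1/2$, $R_\lambda$ has both properties on $I$. Let $\mathcal E$ be the set of paths with both properties.

Suppose $d(R_\infty,\mathcal E)<\epsilon$. Then the graph of $R_\infty$ has an arc with $K^k$ successive rises of size at least $\epsilon$ and no rise above $(C_1+2)\epsilon$. One end of this arc lies inside the period, where $R_\infty=0$, and the other is at a time within $K\delta+\epsilon$ of $t$. At most $C_1+4$ of the rises meet the vertical segment at $t$. The others lie in the adjacent period, which must be overloaded or critical. There $R_\infty$ and $M$ have the same largest rise on every interval.

Thus the Brownian motion $M(t+\cdot)-M(t)$, or its reversal $M(t)-M(t-\cdot)$, completes $K^k-C_1-4$ successive rises of size $\epsilon$ before any rise above $(C_1+2)\epsilon$. By scaling, the probability of this does not depend on $\epsilon$. It tends to zero as $K\to\infty$, as required.

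**(ii) The right end $b$ of an overloaded period.** Let $p=\mathbb P(R_\infty(b-)\le-3)>0$. For small $\eta>0$, put $u=b-\eta$, and let $O$ be the event that $M$ oscillates by less than $1/8$ on $[b-2\eta,b+2\eta]$. Then $\mathbb P(O)\to1$ as $\eta\to0$. By pointwise convergence, the event $O\cap\{R_\lambda(u)\le-2\}$ has probability at least $3p/4$ for small $\eta$ and large $n$.

By Lemma 2, we can choose $K$ such that
$$\Omega([u,b])\le\lambda q(b-K\delta)-\sqrt\delta$$
with probability at least $1-p/8$. On the intersection of these events, (3) gives $R_\lambda\le-\sqrt\delta$ throughout $[u,b-K\delta]$. Also $R_\lambda\ge-\lambda q\ge-1/2$ after time $s=b-2K\delta$, for large $n$.

Let $\epsilon=\eta'\sqrt\delta$, and let $\kappa\asymp\delta^{-1/2}$ bound $\lambda|q'|$ on $[s,b]$. Since $(\epsilon/\kappa)/\epsilon^2\asymp1/\eta'$, we can choose $\eta'<1/2$ so small that $\epsilon/\kappa\le K\delta$ and the following has probability at least $1-p/8$. Within time $\epsilon/\kappa$ after $s$, the process $M-M(s)$ reaches $6\epsilon$ and then returns to $3\epsilon$. During that return $N-N(s)\ge2\epsilon$, so no reflection occurs and $R_\lambda$ falls by $3\epsilon$.

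Hence, with probability at least $p/2$, the graph of $R_\lambda$ has an arc over times in $[u,b]$ that stays below $-2\epsilon$, rises by at least $3/2$, and then falls by $3\epsilon$. Let $\mathcal E$ be the set of paths with such an arc.

If $d(R_\infty,\mathcal E)<\epsilon$, then near time $b$ the graph of $R_\infty$ has a strictly negative arc that rises by more than $1$ and then falls. This is impossible on $O$. Indeed, on $O$ such a rise must include part of an upward jump at $b$. That jump ends at height $0$, so a strictly negative arc ends on the jump and cannot fall afterwards. We may therefore take $p_1=1-\mathbb P(O)$.

**(iii) The left end $a$ of an overloaded period.** The difference $D=R_\lambda(M)-R_\infty(M)$ is nonnegative everywhere by Lemma 1. It is nondecreasing on the period by (4).

Fix $t_*$ in the period and let
$$g(y)=\sup_t\,[\arctan y(t)-K|t-t_*|].$$
Take $K$ so large that $I=[t_*-\pi/K,t_*+\pi/K]$ lies in the period. The functional $g$ is bounded, monotone and Lipschitz for $d$, and it depends only on the path over $I$.

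For a large constant $K_1$, consider the independent events
$$E_-=\Big\{R_\infty(a)\le\sqrt\delta,\ \Big|\int_{-\infty}^ah\,dM\Big|\le K_1\Big\},$$
$$E_+=\Big\{M(a+\delta)-M(a)\le-\lambda q(a+\delta)-2\sqrt\delta,\ \ \sup_{t\ge a}|M(t)-M(a)|+\Big|\int_a^Hh\,dM\Big|\le K_1\Big\}.$$
Since $\lambda q(a+\delta)\le C\sqrt\delta$, we have $\mathbb P(E_+)\ge c$. On $E_-\cap E_+$, the bound $R_\lambda\ge-\lambda q$ gives $D(a+\delta)\ge\sqrt\delta$. On this event we also have $\rho(L)\ge c$ and $|R_\infty|\le K_1+1$ on $I$. By (2),
$$\mathbb Eg(R_\lambda(Z))-\mathbb Eg(R_\infty(Z))\ge c\sqrt\delta\;\mathbb P(E_-).$$

If no critical period ends at $a$, then $\mathbb P(R_\infty(a)=0)>0$, and so $\mathbb P(E_-)\ge c$.

Suppose instead that $(a_0,a)$ is critical. Choose $K_2$ such that $R_\infty(a_0)$ and $|\int_{-\infty}^{a_0}h\,dM|$ are both at most $K_2$ with probability at least $1/2$. By the joint density of Brownian motion and its minimum, the independent event
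$$\Big\{M(a)-M(a_0)\in[-K_2-1,-K_2],\ \ M(a)-\min_{[a_0,a]}M\le\sqrt\delta\Big\}$$
has probability at least $c\sqrt\delta$. As $h$ is constant on $(a_0,a)$, these two events together imply $E_-$ when $K_1$ is large. So $\mathbb P(E_-)\ge c\sqrt\delta$, and the lower bound is $c\delta$. ∎

### 4.5 Proof of Theorem 2

By Proposition 1,
$$|\beta_n-\beta(R_\lambda(Z),R_\infty(Z))|\le C\varrho_n/\sqrt n .$$
With Proposition 2, this gives all the upper bounds. In case 1, we have $\varrho_n/\sqrt n=o(n^{-\alpha})$, and $\alpha$ is attained at a contact of positive order. Proposition 3 gives the lower bound.

For the other two cases we return to the original time variable.

*Case 2.* Take a compact subinterval $I$ of an underloaded period with positive mass. Let $j=\lfloor c_0\log n\rfloor$, and divide $I$ into cells of length $j/(2n)$. Since $f$ is bounded, at least $cn/j$ cells have mass of order $j/n$.

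Each of these cells receives at least $2j$ arrivals with probability at least $e^{-Cj}$, which exceeds $n^{-1/2}$ if $c_0$ is small. These multinomial events are negatively correlated. By Chebyshev's inequality, one of them occurs with probability tending to one.

Given the arrivals, consider the first $j$ customers in the first such cell. With probability tending to one, their total service time exceeds the length of the cell. Then at least $j$ customers are present when the cell ends, so $\sup_I\hat Q^n\ge j/\sqrt n$. But $\hat Q=0$ on a neighborhood of $I$. The test function used in Section 4.4, with $\epsilon=j/\sqrt n$, gives $\beta_n\ge cn^{-1/2}\log n$.

*Case 3.* Since $F(H)>0$, some underloaded period begins at the end $a$ of a critical or overloaded period. Then $\mathbb P(R_\infty(Z)(a)\ge3)>0$. Moreover,
$$R_\lambda(Z)(a+1/\lambda)\ge R_\infty(Z)(a)+Z(a+1/\lambda)-Z(a)-1 .$$
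By Proposition 1, $\hat Q^n(a+n^{-1/2})\ge1$ with probability at least $c$. Since $\hat Q$ vanishes on a right neighborhood of $a$, the same test function with $\epsilon=n^{-1/2}$ gives $\beta_n\ge cn^{-1/2}$. ∎

## 5 Examples

Assume in this section that $\nu_1$ has an exponential moment and that $H$ is large.

**Uniform arrivals.** In the example simulated in [8], $F$ is uniform on $[-20,40]$ and $\mu=0.03$. The overload ends at time $25$, all contacts have order zero, and customers continue to arrive afterwards. Hence $\beta_n\asymp n^{-1/2}\log n$.

**Exponential arrivals.** Let $F(t)=1-e^{-rt}$ for $t\ge0$. If $r\ne\mu$, then $\beta_n\asymp n^{-1/2}\log n$. If $r=\mu$, there is a contact of order one at time $0$, and $\beta_n\asymp n^{-1/6}$.

**A rush hour.** Suppose that $f$ is analytic, that $f-\mu$ has only simple zeros, and that an underloaded period is followed by an overloaded one. Then $\beta_n\asymp n^{-1/6}$. Here any moment of order $p>3$ is enough.

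Smoothness of the density cannot replace the finite type assumption.

**Proposition 4.** *For every sequence $a_n\downarrow0$ there is a compactly supported $C^\infty$ density with $\beta_n\ge a_n$ for all large $n$.*

*Proof.* Choose $\delta_n\downarrow0$ with $\sqrt{\delta_n}/(a_n+n^{-1/2}\log n)\to\infty$. Take a smooth density $f\le1$, supported in $(0,H)$, that equals $1$ at a single point $t$. Make it so flat there that $1-f\le n^{-1/2}$ on $[t,t+\delta_n]$ for all large $n$.

Then $\hat Q=0$, while $R_\lambda(Z)(t+\delta_n)\ge Z(t+\delta_n)-Z(t)-\delta_n$. The test function $1\wedge\|y\|$ and Proposition 1 give $\beta_n\ge c\sqrt{\delta_n}-Cn^{-1/2}\log n$. ∎

## 6 Conclusions and Future Work

The only obstruction to the diffusion limit of the $\Delta_{(i)}/GI/1$ queue is an atom at an end of overloading. For distributions of finite type, the speed of convergence is set by the orders of contact at the regime changes.

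Three questions remain. We have not decided whether the logarithm is present in case 3 of Theorem 2. Our lower bounds apply also to the pair $(\hat Q^n,\tilde Y^n)$, but the upper bounds are proved only for the queue length. Finally, we have no formula for the rate when there are infinitely many regime changes or contacts of infinite order.

## Appendix

### Proof of Proposition 1

Multiply time by $n$, and let $a_1\le\dots\le a_n$ be the arrival times, with counting process $A$. Let $\nu'_1,\nu'_2,\dots$ be independent copies of $\nu_1$, independent of the arrivals. Write $s_j$ for their partial sums, with $s_0=0$, and $S'$ for their counting process.

Consider a modified queue that works in the slots $[s_{j-1},s_j)$. At the start of each slot, the oldest waiting customer is assigned to it and departs at its end. If nobody is waiting, the slot is wasted. Let $j(i)$ be the slot of customer $i$.

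The event $\{j(i)=j\}$ depends only on the arrivals and on $\nu'_1,\dots,\nu'_{j-1}$. Hence the variables $\nu_i:=\nu'_{j(i)}$ are i.i.d. with the correct law and are independent of the arrivals. We use them as the service times of the original queue.

Let $d_i$ and $d_i'$ be the departure times in the two queues, with $d_0=d_0'=0$. Let $\Lambda$ be the length of the longest slot that starts in $[0,nH]$. We have $d_i=\max(d_{i-1},a_i)+\nu_i$. If $a_i\le d'_{i-1}$, then $d_i'=d_{i-1}'+\nu_i$. Otherwise, provided $a_i\le nH$, we have $a_i+\nu_i\le d_i'\le a_i+\Lambda+\nu_i$. By induction, $d_i\le d_i'\le d_i+\Lambda$ whenever $a_i\le nH$.

Up to time $nH$, the two queue lengths therefore differ by at most
$$\Lambda^*=\sup_{0\le t\le nH}\big(S'(t+\Lambda)-S'(t)\big).$$
Since $\sum_j\mathbb P(s_{j-1}\le nH)\le Cn$, a union bound and Chernoff's bound for the lower tail of $s_{\lceil2u\rceil}$ give
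$$\mathbb P(\Lambda^*>2u+2)\le Cn\big(\mathbb P(\nu_1>u)+e^{-cu}\big).$$
Hence $\mathbb E\Lambda^*\le C\varrho_n$.

The number of unassigned customers in the modified queue is exactly $\Phi\big(A-(1+S')\mathbf 1_{[0,\infty)}\big)$. So the original queue length is within $\Lambda^*+3$ of $\Phi(A-S')$ up to time $nH$.

We now use two known couplings, constructed independently. By [11], i.i.d. uniform variables $\zeta_i$ and a Brownian bridge can be coupled so that
$$\mathbb P\Big(\sup_u\Big|\sum_{i\le n}\mathbf 1_{\{\zeta_i\le u\}}-nu-\sqrt n\,W^0(u)\Big|>C\log n+z\Big)\le Ce^{-cz}.$$
For renewal processes we use the approximation of [6], in the forms given in [1, Theorem 1] and [2, Theorem 2]. Let $V_T=\sup_{t\le T}|S'(t)-t-\sigma W(t)|$ for $T\ge1$. Under an exponential moment there is a coupling with $\mathbb P(V_T>C\log T+z)\le Ce^{-cz}$. Under a $p$th moment there is one with $\mathbb P(V_T>z)\le CTz^{-p}$.

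Both errors have expectation at most $C\varrho_n$ on our horizon. Evaluate the first at $u=F(t)$, use the Lipschitz property of $\Phi$, and rescale. ∎

### Proof of Lemma 1

*Pointwise convergence.* We have
$$Y_\lambda(t)=\sup_{s\le t}\big[-y(s)-\lambda(x(s)+m(t))\big].$$
This is nonincreasing in $\lambda$ and at least $Y_\infty(t)$. Since $y$ is bounded, near-maximizers $s_\lambda$ satisfy $x(s_\lambda)\to-m(t)$. Along a subsequence they converge monotonically to some $s\in[-\infty,t]$.

If they converge strictly from the left, then $s\in\nabla_t$ and $y(s_\lambda)\to y(s-)$. Otherwise $x(s)=-m(t)$, so $s$ is not an atom, and the same two conclusions hold. Thus $Y_\lambda(t)\to Y_\infty(t)$.

*Local monotonicity.* Suppose that $|y-y_0|\le\omega$ on $[u,w)$ for some constant $y_0$. Put $z(t)=\inf_{[u,t]}x+m(u)$, which is nonincreasing. Splitting the supremum at $u$ shows that, on $[u,w)$, $Y_\lambda$ is within $\omega$ of
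$$\max\{Y_\lambda(u)-\lambda z^-,\ -y_0-\lambda z^+\}.\tag{6}$$
If $Y_\lambda(u)\ge-y_0$, this equals $\max\{Y_\lambda(u)-\lambda z^-,-y_0\}$. Otherwise it equals $\max\{Y_\lambda(u),-y_0-\lambda z^+\}$. In both cases it is monotone.

If $t$ is an atom, then $x+m(t)\ge c>0$ on some interval $[t,w]$. For large $\lambda$, these times do not contribute to the supremum, so $Y_\lambda=Y_\lambda(t-)$ on $[t,w]$.

Consequently, every $t\in\mathbb R$ has a neighborhood on which $Y_\lambda$ is within $\omega$ of a monotone function for all large $\lambda$. By Helly's theorem the same is true of $Y_\infty$, which is therefore a path in our sense.

Near $-\infty$, $|Y_\lambda(t)|\le\sup_{s\le t}|y(s)|$ is small. Near $+\infty$, apply (6) with $w=\infty$ and $y_0=y(\infty)$. Since $z(t)\to-\infty$, it shows that $Y_\lambda$ is within $\omega$ of $-y(\infty)$ for all large $t$ and $\lambda$.

By compactness, $\mathbb R$ splits into two such tails and finitely many such intervals of length at most $\omega$. Pointwise convergence at the endpoints and (D) give $\limsup_\lambda d(Y_\lambda,Y_\infty)\le C\omega$.

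*The pair.* Let $t$ be an atom that is not an end of overloading. We claim that $Y_\infty$ is continuous at $t$. Right continuity was shown above. For left continuity there are three cases.

- If $q(t-)>0$, then $\nabla_s$ is constant near $t$.
- If $m(s)<m(t)$ for all $s<t$, then $\nabla_t=\{t\}$ and $\inf\nabla_s\to t$ as $s\uparrow t$. Hence $Y_\infty(s)\to-y(t-)=Y_\infty(t)$.
- Otherwise $q(t-)=0$ and $m$ is constant on a left neighborhood of $t$. There $\nabla_s=\nabla_t\cap[-\infty,s]$. Since $t$ is not an end of overloading, $\nabla_t$ accumulates at $t$, and again $Y_\infty(s)\to Y_\infty(t)$.

Near such an atom, $Y_\lambda$ is nearly monotone with nearly equal end values, so it is within $C\omega$ of a constant. There $y$ is within $\omega$ of a step function with one jump. Near any point that is not an atom, $y$ is within $\omega$ of a constant and $Y_\lambda$ is nearly monotone. Under condition 1, the two-dimensional form of (D) thus applies on every interval of a suitable partition. ∎

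### Proof of Lemma 3

We may assume that $n$ is large. If $|y|>c\lambda$, take $\tau=b$ and $M'=M$; the bound is then trivial. From now on, $|y|\le c\lambda$ with $c$ small. Put $U_t=y+M(t)-M(b')$.

*Step 1: the emptying time.* Define $\theta(z)\in[0,\ell]$ by $\lambda q(b-\theta(z))=\min(z^-,\lambda q(b'))$. Since $-q'(s)\asymp(b-s)^k$,
$$|\theta(z)-\theta(z')|\le C(|z-z'|/\lambda)^{1/(k+1)}.\tag{7}$$
Also $\theta(y)\le\ell/2$ if $c$ is small. The quantity $t+\theta(U_t)$ reaches $b$ exactly when $U$ hits $-\lambda q$ or time runs out. Let $\tau$ be this time. Then $b-\tau=\theta(U_\tau)$, so
$$\mathbb E(b-\tau)\le C(1+|y|)\,n^{-1/(2k+2)}\le C(1+|y|)\,\varepsilon_n .\tag{8}$$

*Step 2: successive forecasts.* Put $r_0=\ell-\theta(y)$ and $r_j=2^{-j}r_0$ for $j\le J$, where $J$ is the first index with $r_J\le\delta$. Put $r_{J+1}=0$. Define
$$\tau_j=\inf\{t\ge b':t+\theta(U_t)=b-r_j\},\qquad \xi_0=\theta(y),\qquad \xi_j=\theta(U_{\tau_j})-\theta(U_{\tau_{j-1}}).$$
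Then $\tau_0=b'$, $\tau_{J+1}=\tau$, and
$$\tau_{j+1}-\tau_j=r_j-r_{j+1}-\xi_{j+1},\qquad b-\tau=\sum_{j=0}^{J+1}\xi_j .\tag{9}$$

Let $u_j=\mathbb E(\tau_{j+1}-\tau_j)$. By (7), Jensen's inequality and Wald's identity,
$$\mathbb E\xi_{j+1}^2\le C(u_j/n)^{1/(k+1)}.$$
Since $1/n=\delta^{2k+1}$, Young's inequality and (9) give $u_j\le r_j+u_j/2+C\delta$. As $r_j>\delta/2$, it follows that $u_j\le Cr_j$. Hence
$$\mathbb E\xi_{j+1}^2/r_j\le C\delta\,(\delta/r_j)^{k/(k+1)}.$$
The sum of these bounds over $j\le J$ is at most $C\delta$ if $k>0$, and at most $C\delta\log n$ if $k=0$. Also $\xi_0^2/r_0\le C(1+y^2)\delta$. Therefore
$$\Sigma:=\mathbb E\sum_{j=0}^J\frac{\xi_j^2+\xi_{j+1}^2}{r_j}\le C(1+y^2)\,\varepsilon_n^2 .\tag{10}$$

*Step 3: the clock.* Let $\phi(b')=b'$. For each $j\le J$ with $|\xi_j|\le r_j/8$, set
$$\phi'=1+4\xi_j/r_j\qquad\text{on }\big(\tau_j,\ (\tau_j+r_j/4)\wedge\tau_{j+1}\big].$$
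Elsewhere, including after $\tau$, set $\phi'=1$. This speed is adapted and lies in $[1/2,3/2]$. It satisfies
$$\mathbb E\int(\phi'-1)^2dt\le4\Sigma,\qquad \mathbb E\sup_t|\phi(t)-t|^2\le C\Sigma .\tag{11}$$

Stage $j$ adds exactly $\xi_j$ to $\phi(t)-t$, unless $|\xi_j|>r_j/8$ or $\tau_{j+1}-\tau_j<r_j/4$. In these exceptional cases it adds a number between $0$ and $\xi_j$, and (9) shows that $\max(|\xi_j|,|\xi_{j+1}|)>r_j/8$. Using (9) again,
$$|b-\phi(\tau)|\le|\xi_{J+1}|+8\sum_{j=0}^J\frac{\xi_j^2+\xi_{j+1}^2}{r_j}.$$
Since $\mathbb E|\xi_{J+1}|\le(\delta\Sigma)^{1/2}$ and $\delta\le\varepsilon_n^2$, we obtain
$$\mathbb E|b-\phi(\tau)|\le C(1+y^2)\,\varepsilon_n^2 .\tag{12}$$

*Step 4: the new Brownian motion.* With an independent Brownian motion $W^*$, define
$$U'_{\phi(t)}=y+\int_{b'}^{t\wedge\tau}\sqrt{\phi'}\,dM+W^*((t-\tau)^+).$$
By the Dambis–Dubins–Schwarz theorem, $U'$ is a Brownian motion, and $\phi(\tau)$ is a stopping time for the time-changed filtration. Let $M'$ have the increments of $U'$.

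By Doob's inequality and (10)–(12), the following two quantities have expectation at most $C(1+|y|)\varepsilon_n$:
$$e_1=\sup_{t\le\tau}\big(|U'_{\phi(t)}-U_t|+|\phi(t)-t|\big),$$
$$e_2=|b-\phi(\tau)|+\big(\text{oscillation of }U'\text{ between }b\text{ and }\phi(\tau)\big).$$

For a continuous path $V$ and a time $s$, let $\Gamma(V,s)$ be the graph of $V$ on $[b',s]$, followed by the vertical segment from $V_s$ to $V_s^+$. The graph of $R_\infty^y(M')$ is $\Gamma(U',b)$.

The process $R^y_\lambda(M)$ equals $U$ until $\tau$. If $\tau=b$, then $U_b\ge0$ and its graph is $\Gamma(U,b)$. If $\tau<b$, then by (3) it stays within $\Omega([b',b])$ of $-\lambda q$ on $[\tau,b]$, and $-\lambda q$ increases from $U_\tau$ to $0$. In both cases its graph is within $\Omega([b',b])+b-\tau$ of $\Gamma(U,\tau)$.

Passing from $\Gamma(U,\tau)$ to $\Gamma(U',\phi(\tau))$ and then to $\Gamma(U',b)$, we find
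$$d(R^y_\lambda(M),R^y_\infty(M'))\le\Omega([b',b])+(b-\tau)+e_1+e_2 .$$
Lemma 2 and (8) bound the first two terms.

Finally, extend $h$ from $[b',b)$ by its left limit at $b$. Then
$$\int_{b'}^bh\,dM'-\int_{b'}^\tau h\,dM=\int_{b'}^\tau\big(h(\phi)\sqrt{\phi'}-h\big)\,dM+\int_{\phi(\tau)}^bh\,dU'.$$
Since $h$ is bounded and Lipschitz, Itô's isometry and (10)–(12) bound the $L^2$ norm of the right side by $C(1+|y|)\varepsilon_n$. ∎

## References

1. E. Bashtova and A. Shashkin. Strong Gaussian approximation for cumulative processes. arXiv:2006.09583.
2. E. Bashtova and A. Shashkin. Strong Gaussian approximation for cumulative processes with heavy tails. arXiv:2007.15481.
3. G. Bet, R. van der Hofstad and J. S. H. van Leeuwaarden. Heavy-traffic analysis through uniform acceleration of queues with diminishing populations. arXiv:1412.5329.
4. A. A. Borovkov. Some limit theorems in the theory of mass service, II. *Theory Probab. Appl.* 10 (1965).
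5. P. Chakraborty and H. Honnappa. Strong embeddings for transitory queueing models. arXiv:1906.06740.
6. M. Csörgő, L. Horváth and J. Steinebach. Invariance principles for renewal processes. *Ann. Probab.* 15 (1987), 1441–1460.
7. P. W. Glynn and H. Honnappa. On Gaussian limits and large deviations for queues fed by high intensity randomly scattered traffic. arXiv:1708.05584.
8. H. Honnappa, R. Jain and A. R. Ward. A queueing model with independent arrivals, and its fluid and diffusion limits. arXiv:1206.0720.
9. H. Honnappa, R. Jain and A. R. Ward. On transitory queueing. arXiv:1412.2321.
10. D. L. Iglehart and W. Whitt. Multiple channel queues in heavy traffic, I. *Adv. Appl. Probab.* 2 (1970).
11. J. Komlós, P. Major and G. Tusnády. An approximation of partial sums of independent RV's, and the sample DF, I. *Z. Wahrsch. Verw. Gebiete* 32 (1975), 111–131.
12. G. Louchard. Large finite population queueing systems. The single-server model. *Stochastic Process. Appl.* 53 (1994).
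13. A. Mandelbaum and W. A. Massey. Strong approximations for time-dependent queues. *Math. Oper. Res.* 20 (1995).
14. A. Mandelbaum and K. Ramanan. Directional derivatives of oblique reflection maps. *Math. Oper. Res.* 35 (2010), 527–558.
15. G. F. Newell. Queues with time-dependent arrival rates, I–III. *J. Appl. Probab.* 5 (1968).
16. W. Whitt. *Stochastic-Process Limits.* Springer, 2002, and Chapter 9 of its Internet Supplement.
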